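# A sharp threshold between torus and period-doubling bifurcations in neuron models with three time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how canard cycles lose stability in three-dimensional neuron models with rates $1\gg\delta\gg\mu$, where $\mu$ is exponentially small in $1/\delta$. Three integrals along the singular cycle decide between a torus, a period-doubling and a saddle-node bifurcation. At a fold of cycles with negative feedback, the torus bifurcation occurs exactly below a threshold $\mu_*=e^{-(A+o(1))/\delta}$, with $A$ explicit. We compute its rotation angle and first Lyapunov coefficient along the whole bifurcation curve. We also show that the period doubling is supercritical and is followed by chaos. All hypotheses are verified analytically for the FitzHugh-Nagumo-Rinzel model.

**A tonically spiking neuron model may leave its periodic rhythm through slow amplitude modulation or through period doubling. Simulations show both outcomes in the same equations, depending on the time scales. The reason is that a canard cycle is exponentially sensitive to the slowest variable, so even an exponentially slow feedback can overcorrect it within one spike. This paper measures that effect and turns it into a criterion that requires only the evaluation of integrals.**

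## I. Introduction

In a slow-fast neuron model, the limit cycles of the fast subsystem form a tonic-spiking manifold, which often has a fold. Ju, Neiman and Shilnikov [1] examined a range of such models numerically. They found that the periodic orbit loses stability near the fold through either a torus or a period-doubling bifurcation. For three-dimensional systems they proposed a test: a mean divergence near zero suggests a torus, and a negative one suggests period doubling. Their main example for this test is the FitzHugh-Nagumo-Rinzel (FNR) model [2],

$$v'=v-v^3/3-w+y+I_{\rm ext},\qquad w'=\delta(0.7+v-bw),\qquad y'=\mu(c-y-v), \tag{1}$$

with $b=0.8$. They observed that the outcome depends on the time scales, but obtained no quantitative rule. They also left open whether the torus bifurcation is sub- or supercritical.

Related work has followed two lines. Torus canards [3,4] have been analyzed by averaging near a fold of cycles [5] and in canonical models [6]. There the fast subsystem is fixed as $\mu\to0$, so both multipliers at the fold tend to $1$ and period doubling is out of reach. A recent paper [7] treats tori near a saddle-focus and recalls both routes at the fold without giving a criterion. The second line starts from planar canard cycles, which are governed by slow divergence integrals [8–10]. Systems with a third variable have been studied for their mixed-mode oscillations [11,12], and for period doubling of small orbits near the fold of the critical manifold [13].

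Here we treat canard cycles of finite size, with $\mu$ on the exponential scale where the two bifurcations compete. We prove a criterion that replaces the divergence test, find the threshold, and settle the criticality of both bifurcations. Section II states the general results and Sec. III applies them to (1). Sections IV and V and the Appendix contain the proofs.

## II. A model with three time scales

### A. Canard cycles

Consider the $C^\infty$ system

$$x'=F(x,y)-w+\mu h_1,\qquad w'=\delta g(x,w,y)+\mu h_2,\qquad y'=\mu h, \tag{2}$$

where $h,h_1,h_2$ depend on $(x,w,y)$ and on a parameter $c$ in a compact interval. Put $F_0(x)=F(x,0)$ and $g_0(x)=g(x,F_0(x),0)$.

**(H1)** $F(0,y)=F_x(0,y)=0$. The function $F_0$ has exactly two critical points, a nondegenerate minimum at $0$ and a nondegenerate maximum at $x_J>0$, and $F_0\to\mp\infty$ as $x\to\pm\infty$.

**(H2)** At the origin $g=0$, $g_x>0$ and $g_y<0$. The function $g_0(x)$ has the sign of $x$.

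After a linear rescaling we assume that $F_0''=2$, $g_x=1$ and $g_y=-1$ at the origin.

For $0<z<F_0(x_J)$, let $x_l<x_m<x_r$ be the roots of $F_0(x)=z$. The slow flow on $w=F_0(x)$ is $dw/d\tau=g_0$. The singular canard cycle $\Gamma(z)$ climbs the repelling middle branch from the origin to the height $z$, jumps, and returns along the attracting branches. It is *headless* if the jump is to the left, and then we set $\sigma=-1$. It has a *head* if the jump is to the right, and then $\sigma=+1$. Fix one of the two families and define

$$I_+(z)=\int_{\rm rep}F_0'\,d\tau,\qquad I_-(z)=-\int_{\rm att}F_0'\,d\tau,\qquad M(z,c)=\oint_{\Gamma(z)}h\,d\tau .$$

The first two integrals are over the repelling and attracting arcs of $\Gamma(z)$, and both are positive. Their difference $I=I_+-I_-$ is the slow divergence integral. We write $p=I_+'>0$ and $q=I_-'\ne0$.

**(H3)** $h_c>0$. For $z$ in a compact interval $Z\subset(0,F_0(x_J))$, the equation $M(z,c)=0$ has a root $c_0(z)$ interior to the parameter interval.

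Define $\gamma(z)=\sigma M_z(z,c_0(z))$. The condition $\gamma>0$ means that the feedback of $y$ on the size of the cycle is negative.

Throughout, $B_0>0$ is arbitrary but fixed, and

$$0<\mu\le e^{-B_0/\delta},\qquad B=\delta\ln(1/\mu).$$

All limits are taken as $\delta\to0$ and are **uniform in $\mu$**. The letter $\kappa$ denotes a positive constant.

### B. A test with two numbers

**Theorem 1.** *For small $\delta$, system (2) has a smooth family of periodic orbits $L(z)\to\Gamma(z)$, $z\in Z$, at parameter values $c(z)\to c_0(z)$. Their nontrivial multipliers are the roots of*

$$\lambda^2-(1+J-N)\lambda+J=0,\qquad J=e^{\tilde I(z)/\delta},\qquad N=\tilde\gamma(z)\,e^{(\tilde I_+(z)-B)/\delta}, \tag{3}$$

*where $\tilde I\to I$, $\tilde I_+\to I_+$ and $\tilde\gamma\to\gamma$ in $C^k(Z)$ for every $k$.*

Both roots of (3) lie inside the unit circle if and only if $J<1$ and $0<N<2(1+J)$. Hence, away from the three borderline cases, $L(z)$ is stable for small $\delta$ exactly when

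$$I(z)<0,\qquad I_+(z)<B,\qquad \gamma(z)>0 .$$

The borders correspond, in this order, to the torus, period-doubling and saddle-node bifurcations. By Liouville's formula, the mean divergence used in [1] measures only $J$. The number $N$ is the missing information.

### C. The torus pathway

At $\mu=0$, a simple zero of $I$ gives a fold of the tonic-spiking manifold.

**Theorem 2.** *Let $z_0$ be interior to $Z$, with $I(z_0)=0$, $I'(z_0)\neq0$ and $\gamma(z_0)>0$. Put*

$$A=I_+(z_0),\qquad K=\Big(I''-I'\,\frac{M_{zz}}{M_z}\Big)\Big|_{(z_0,\,c_0(z_0))},$$

*and take $B_0<A$. In a fixed neighborhood $U$ of $z_0$, the equation $J=1$ has a unique root $z_T\to z_0$. There is a threshold $\mu_*(\delta)$, with $\delta\ln\mu_*\to-A$, such that the following hold for small $\delta$.*

*(a) If $\mu<\mu_*$, the multipliers of $L(z_T)$ are $e^{\pm i\phi}$, where $0<\phi<\pi$ and*

$$\sin^2(\phi/2)=\frac{\mu}{\mu_*}\,\big(1+O(e^{-\kappa/\delta})\big).$$

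*The resonances 1:4, 1:3 and 1:2 occur once each, at $\mu/\mu_*\to1/2$, at $\mu/\mu_*\to3/4$, and at $\mu=\mu_*$.*

*(b) If $\mu<\mu_*$ and $\phi\ne\pi/2,\,2\pi/3$, the first Lyapunov coefficient, normalized as in Sec. V A, is*

$$l_1=\frac{K+o(1)}{4\delta}.$$

*As $c$ varies, the torus bifurcation is supercritical if $K<0$ and subcritical if $K>0$.*

*(c) If $\mu>\mu_*$, then $L(z_T)$ is a saddle with negative multipliers. There is no torus bifurcation in $U$, and any loss of stability there is through the multiplier $-1$.*

The sign of $K$ is that of $d^2I/dM^2$. A single convexity condition thus fixes the criticality along the entire torus curve.

### D. The period-doubling and saddle-node pathways

**Theorem 3.** *The following hold for small $\delta$.*

*(a) On a compact interval where $\gamma>0$, every $L(z)$ with $J<1$ and a multiplier $-1$ has a nonzero flip coefficient of supercritical sign.*

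*(b) Let $z_B$ be interior to $Z$, with $I(z_B)<0$ and $\gamma(z_B)>0$, and let $B=I_+(z_B)$. Exactly one period doubling occurs near $z_B$. It is transversal and supercritical, and its height tends to $z_B$. For any fixed $N_1>e$, the value $N=N_1$ is reached after a further change $O(\delta)$ in height. There the return map has topological entropy at least $\ln\frac{1+\sqrt5}{2}$.*

*(c) If $\gamma$ has a simple interior zero $z_1$ with $I(z_1)\ne0$, a nondegenerate saddle-node bifurcation occurs at a height tending to $z_1$.*

## III. FitzHugh-Nagumo-Rinzel model

Let $0<b\le1$. In (1), introduce the new variables

$$x=v+1,\qquad w_{\rm new}=w-y-I_{\rm ext}+\tfrac23,\qquad y_{\rm new}=b\big(y+I_{\rm ext}-\tfrac23\big)+0.3,$$

and shift $c$ by a constant. This gives (2) with

$$F=x^2-x^3/3,\qquad g=x-bw-y,\qquad h=b(c-x)-y .$$

Here $g_0=xQ(x)$ with $Q=1-bx+bx^2/3>0$, and $g_0$ is strictly increasing. Hypotheses (H1)–(H3) hold for both families on every compact $Z\subset(0,4/3)$, with a sufficiently large parameter interval.

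**Theorem 4.** *There is $b_*\in(1/2,4/5)$ with the following properties.*

*(a) For $1/2<b<b_*$, the headless family has exactly one fold $z_0$. Theorem 2 applies to it with $K<0$. The torus bifurcation therefore exists exactly for $\mu<\mu_*$, and it is supercritical away from the strong resonances.*

*(b) For $b=4/5$ and small $\delta$, neither family has a torus bifurcation in $Z$. In the family with head, $\gamma$ has a unique zero $z_1$. As $z$ increases from small values, the tonic-spiking orbit first loses stability by a supercritical period doubling if $B<I_+(z_1)$, and by a saddle-node bifurcation if $B>I_+(z_1)$.*

*Proof.* **The feedback.** Let $T(z)=\oint d\tau$, and let $\langle w\rangle$ be the time average of $w$ on $\Gamma(z)$. Write $g_l,g_m,g_r$ for the values of $g_0$ at $x_l,x_m,x_r$. Then $T'=1/g_m-1/g_l$ without head and $T'=1/g_m-1/g_r$ with head. Both are positive.

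Since $\oint g_0\,d\tau=0$, we have $M=b^2\oint(c/b-w)\,d\tau$. Hence

$$c_0=b\langle w\rangle,\qquad M_z=b^2(c/b-z)\,T',\qquad \gamma=\sigma b^2\big(\langle w\rangle-z\big)T'. \tag{4}$$

A headless cycle has $\langle w\rangle<z$, so $\gamma>0$ on that family.

**The headless fold.** Put $s=x_l+x_m\in(0,1)$. Vieta's formulas give $x_lx_m=-s(3-s)$ and $z=s(3-s)^2/3$. Substituting $g_{l,m}=x_{l,m}-bz$ into $I'=F'(x_m)/g_m-F'(x_l)/g_l$ gives

$$I'=\psi\,T',\qquad \psi(z)=x_lx_m+bz(2-s)=z\Big[b(2-s)-\frac{3}{3-s}\Big].$$

The bracket decreases strictly from $2b-1$ to $b-3/2$. So $I<0$ if $b\le1/2$. If $b>1/2$, then $I$ first increases from $0$ and then decreases. In that case it has a zero in $(0,4/3)$, necessarily unique and simple, if and only if

$$I(4/3)=\int_{-1}^{2}\frac{x(2-x)^2}{Q(x)}\,dx<0 .$$

The $b$-derivative of this integral is $\int_{-1}^2x^2(2-x)^2(1-x/3)Q^{-2}dx>0$. At $b=4/5$ the integral equals

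$$\frac{15}{4}\Big[\frac{11}{8}\ln\frac{31}{7}-\frac32-\frac{\sqrt6}{8}\arctan(6\sqrt6)\Big]>\frac{15}{4}\,(2.03-1.5-0.49)>0 .$$

Thus it vanishes at a unique $b_*\in(1/2,4/5)$.

**The sign of $K$.** Since $z(s)$ is increasing and concave, $s(z)$ is increasing and convex. So is $bs+3/(3-s)$ as a function of $z$. It follows that $\psi$ is strictly concave.

On $\Gamma(z_0)$, the time average of $\psi(w)$ equals $I(z_0)/T(z_0)=0$. The tangent line at $z_0$ lies above $\psi$, so averaging gives

$$\psi(z_0)+\psi'(z_0)\big(\langle w\rangle-z_0\big)>0 .$$

By (4),

$$K=M_z\,\partial_z\Big(\frac{I'}{M_z}\Big)=T'\,\frac{\psi(z_0)+\psi'(z_0)(\langle w\rangle-z_0)}{\langle w\rangle-z_0}<0 .$$

This proves (a).

**The value $b=4/5$.** The headless family now has $I>0$ throughout, so consider cycles with head. We have $d\langle w\rangle/dz=(z-\langle w\rangle)T'/T$. Hence $z-\langle w\rangle$ has derivative $1$ at each of its zeros, and has at most one zero. It is negative for small $z$. At $z=2/3$,

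$$\oint\big(w-\tfrac23\big)d\tau=\int_0^{4/3}\frac{w-\frac23}{|g_l|}dw+\int_0^{2/3}\frac{w-\frac23}{g_m}dw+\int_{2/3}^{4/3}\frac{w-\frac23}{g_r}dw .$$

The first term is negative because $|g_l|$ increases with $w$. The sum of the other two is negative because $g_m<g_0(2)<g_r$. Therefore $\gamma$ has a unique zero $z_1<2/3$. This zero is simple, and $\gamma<0$ beyond it.

Next, $F'/g_0=(2-x)/Q$ is at most $5/2$ everywhere and at least $4/3$ on $[-1,0]$; both are quadratic inequalities. Consequently

$$I(2/3)\le\tfrac23\cdot\tfrac52-\tfrac43\cdot\tfrac43<0 .$$

On this family $I'=p-q>0$, and $I(4/3)$ has the positive value found above. The unique fold thus satisfies $z_0>2/3>z_1$. Near it $N<0$, so the multipliers are real and no torus bifurcation occurs. On $(0,z_1]$ we have $I<0$, and Theorems 1 and 3 give the remaining claims. ∎

Part (b) agrees qualitatively with the absence of a torus bifurcation at the fold reported in [1] for $\delta=0.08$. It also shows that the alternative of [1] needs a third case, the saddle-node.

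We have taken the sign of $y$ in the first equation of (1) as in [7], whereas [1] prints $-y$. That choice reverses the sign of $\gamma$, and Theorem 2 then applies to the fold at $b=4/5$.

## IV. Poincaré return map

### A. Two half-passages

Let $\Sigma$ be the section across the jump at heights near $Z$. It lies in $x=0$ for headless cycles and in $x=x_J$ for cycles with head. The value $z$ of $w$ on $\Sigma$ is the height of an orbit. Let $\Pi=\{x=0,\ w<0\}$, and denote the value of $y$ on $\Pi$ by $\eta$, with $|\eta|\le\delta^{3/4}$.

We pass from $\Sigma$ to $\Pi$ either forward in time along the attracting branches (index $-$), or backward along the repelling branch (index $+$).

Call a quantity *negligible* if it is $O(e^{-\kappa/\delta})$. Call a function of $(z,\eta,c,\mu)$, with $\mu=0$ included, *tame* if it and each of its derivatives are bounded by $e^{o(1)/\delta}$. A negligible quantity times a tame one is negligible.

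**Lemma.** *The two passages converge to the corresponding parts of $\Gamma(z)$. They are given by*

$$w|_\Pi=W_\pm(z,\eta),\qquad y|_\Sigma=\eta\pm\frac{\mu}{\delta}H_\pm(z,\eta),\qquad \partial_zW_\pm=\sigma e^{-S_\pm/\delta},$$

*where $W_\pm,H_\pm,S_\pm$ are tame, and $W_\pm,S_\pm$ do not depend on $c$ at $\mu=0$. Moreover:*

*(i) $S_\pm\to I_\pm$ and $H_++H_-\to M$, together with all derivatives in $z$ and $c$.*

*(ii) The gap $\Delta=W_--W_+$ satisfies $\Delta(z,0)=O(\delta^{3/2})$ and $\Delta_\eta=-\sqrt{2\pi\delta}\,(1+o(1))$.*

For $\mu=0$, this exponential form of the passages is familiar from [8–10]. The Appendix proves the three-dimensional version.

Use $(z,\eta)$ as coordinates on $\Sigma$, with $\eta$ taken at the preceding crossing of $\Pi$. The return map $P:(z,\eta)\mapsto(\bar z,\bar\eta)$ is then

$$\bar\eta=\eta+\frac\mu\delta D(z,\eta),\qquad W_+(\bar z,\bar\eta)=W_-(z,\bar\eta). \tag{5}$$

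Here $D=H_+(z,\eta)+H_-(z,\bar\eta)$. By the implicit function theorem, $D$ is tame and converges to $M$ with all derivatives in $z$ and $c$.

### B. Proof of Theorem 1

Fixed points of $P$ solve $\Delta=D=0$. By (ii), the equation $\Delta=0$ has a unique solution $\eta_0(z,c)$, which is tame and $O(\delta)$.

The functions $\Delta_z$ and $\Delta_c$ are negligible, together with their derivatives in $(z,\eta,c)$. Hence all derivatives of $\eta_0$ in $(z,c)$ are negligible. It follows that

$$\tilde D(z,c):=D(z,\eta_0(z,c),c)\to M(z,c)\quad\text{in every }C^k .$$

Since $M_c>0$, the equation $\tilde D=0$ has a unique solution $c(z)$, and $c\to c_0$ in $C^k$. This gives the family $L(z)$.

At a fixed point, put

$$j=e^{(S_+-S_-)/\delta},\qquad a=\sigma\Delta_\eta e^{S_+/\delta},\qquad m=\frac\mu\delta D_z,\qquad r=1+\frac\mu\delta D_\eta .$$

The linearization of (5) is

$$d\bar\eta=m\,dz+r\,d\eta,\qquad d\bar z=j\,dz+a\,d\bar\eta. \tag{6}$$

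Its determinant is $J=jr$ and its trace is $j+am+r$. Using $\partial_z\eta_0=(1-j)/a$, we get the exact identity

$$N:=1+J-\operatorname{tr}=(1-j)(1-r)-am=-\frac{\mu a}{\delta}\,\tilde D_z. \tag{7}$$

Thus (3) holds with

$$\tilde I=S_+-S_-+\delta\ln r,\qquad \tilde I_+=S_++\delta\ln\frac{|\Delta_\eta|}{\delta},\qquad \tilde\gamma=\sigma\tilde D_z,$$

all evaluated along the family. The two logarithmic terms tend to zero and have negligible $z$-derivatives. The Lemma now gives the stated convergence. ∎

### C. The threshold and the saddle-node

*Proof of Theorem 2(a),(c).* Choose $U$ so that $I'\neq0$ and $\gamma>0$ on its closure. Then $\tilde I$ has a unique zero $z_T$ in $U$, and $z_T$ is a tame function of $\mu$.

Write $N(z_T)=\mu\,n(\mu)$. By (3), $\ln n$ is tame and $\delta\ln n\to A$. Therefore $\mu\,\partial_\mu\ln n$ and $n(\mu)/n(0)-1$ are negligible. So $N(z_T)$ increases strictly with $\mu$, from $0$ to an exponentially large value at $\mu=e^{-B_0/\delta}$.

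Define $\mu_*$ by $N(z_T)=4$. Then $\delta\ln\mu_*\to-A$, and

$$N(z_T)=4(\mu/\mu_*)\big(1+O(e^{-\kappa/\delta})\big).$$

For $J=1$, Eq. (3) reads $\lambda+\lambda^{-1}=2-N$. If $N<4$, the roots are $e^{\pm i\phi}$ with $N=4\sin^2(\phi/2)$. If $N>4$, they are real, negative and distinct. Finally, $N>0$ on $U$ excludes the multiplier $+1$. ∎

*Proof of Theorem 3(c).* The function $\tilde\gamma$ has a simple zero near $z_1$, where the multipliers are $1$ and $J\ne1$. The fixed-point equations have full rank in $(z,\eta,c)$, and $c'(z)=-\sigma\tilde\gamma/\tilde D_c$. So $c(z)$ has a nondegenerate extremum, which is a nondegenerate saddle-node. ∎

## V. Normal forms at the loss of stability

### A. Stability of the torus

We first express $l_1$ through the change of area. Let a planar map $P$ have multipliers $e^{\pm i\phi}$ without strong resonance, and let $\mathbf v=(1,v_2)$ be an eigenvector for $e^{i\phi}$. There is a complex coordinate $\zeta$, in which the displacement from the fixed point is $2\operatorname{Re}(\zeta\mathbf v)+O(|\zeta|^2)$, such that [14]

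$$P:\ \zeta\mapsto e^{i\phi}\zeta\,(1+d|\zeta|^2)+O(|\zeta|^4).$$

We set $l_1=\operatorname{Re}d$.

Suppose that $P^*\Omega=e^{\Phi}\Omega$ for some area form $\Omega$, and that $d\Phi=0$ at the fixed point. Let $e^\rho$ be the density of $\Omega$ in the coordinate $\zeta$. Then

$$\Phi=4l_1|\zeta|^2+\rho\circ P-\rho+O(|\zeta|^3).$$

Since $1$ is not a multiplier, $d\Phi=0$ forces $d\rho=0$. The quadratic part of $\rho\circ P-\rho$ therefore has zero mean on circles. Averaging over a circle yields

$$4l_1=\operatorname{Hess}\Phi\,(\mathbf v,\mathbf v^*), \tag{8}$$

where the star on $\mathbf v$ denotes complex conjugation.

*Proof of Theorem 2(b).* Fix $c=c(z_T)$. Start from the form $\Omega_0=e^{-S_+/\delta}dz\wedge d\eta=\sigma\,dW_+\wedge d\eta$. By (5),

$$P^*\Omega_0=e^{\Lambda_0/\delta}\Omega_0,\qquad \Lambda_0=S_+(z,\eta)-S_-(z,\bar\eta)+\delta\ln\partial_\eta\bar\eta .$$

The function $\Lambda_0$ is tame, and its $z$-derivatives converge to those of $I$.

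For constants $\theta_1,\theta_2$, put $\Omega=\exp(-\theta_1\eta/\mu-\theta_2W_+/\delta)\,\Omega_0$. Then $P^*\Omega=e^{\Lambda/\delta}\Omega$, where

$$\Lambda=\Lambda_0-\theta_1D-\theta_2G,\qquad G=W_-(z,\bar\eta)-W_+(z,\eta).$$

The difference $G-\Delta$ is $\mu$ times a tame function. Hence $G_z$ and $G_{zz}$ are negligible, and $G_\eta\sim-\sqrt{2\pi\delta}$.

Choose $\theta_1,\theta_2$ so that $\Lambda_z=\Lambda_\eta=0$ at the fixed point. This linear system has determinant $D_zG_\eta(1+o(1))\ne0$. Cramer's rule gives

$$\theta_1\to I'/M_z,\qquad |\theta_2|\le e^{o(1)/\delta}.$$

Consequently $\Lambda_{zz}\to K$, while $|\Lambda_{z\eta}|$ and $|\Lambda_{\eta\eta}|$ are at most $e^{o(1)/\delta}$.

By (6), $v_2=m/(e^{i\phi}-r)$. Evaluating the characteristic polynomial at $r$ gives $|e^{i\phi}-r|^2=-amr$. Hence

$$|v_2|^2=\frac{|m|}{|a|\,r},$$

which is negligible uniformly in $\mu<\mu_*$, even as $\phi\to0$. Formula (8) now gives $4\delta l_1=K+o(1)$.

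The crossing is transversal in $c$, because $\tilde I'(z_T)\neq0$ and $c'(z_T)\ne0$. For $K\neq0$, the Neimark-Sacker theorem [14] gives an invariant circle of $P$, that is, a torus of (2). It is attracting for $K<0$ and repelling for $K>0$. ∎

### B. A universal map

Take an orbit $L(z_*)$ at which $J$ and $N$ are bounded and $\gamma$ is bounded below by a positive constant. Rescale about its fixed point by

$$z=z_*+\delta\xi,\qquad \eta=\eta_*+\delta Y/a .$$

Since $1/a$ is negligible, so are the $Y$-derivatives of every tame function. By (7), $\mu a/\delta$ is bounded. The first equation in (5) thus becomes $\bar Y=Y-N\xi+o(1)$.

Write the second equation as

$$W_+(\bar z,\bar\eta)-W_+(z_*,\bar\eta)=W_-(z,\bar\eta)-W_-(z_*,\bar\eta)+\Delta(z_*,\bar\eta),$$

and divide it by $\delta\,\partial_zW_+(z_*,\eta_*)$. The Lemma shows that $P$ is $o(1)$-close, in every $C^k$ on compact subsets of its domain, to the map

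$$\bar Y=Y-N\xi,\qquad E_p(\bar\xi)=J\,E_q(\xi)+\bar Y,\qquad\text{where } E_p(\xi)=\frac{1-e^{-p\xi}}{p}. \tag{9}$$

The map (9) multiplies the form $e^{-p\xi+(p-q)Y/N}d\xi\wedge dY$ by the constant $J$. At $J=1$ it is therefore area preserving. This explains why the criticality of the torus appears only at the next order, through $K$. A similar degeneracy is known for the Hénon limit of homoclinic return maps [15].

### C. Period doubling and chaos

*Proof of Theorem 3(a).* A multiplier equals $-1$ when $N=2(1+J)$, and the other multiplier is then $-J$. Let $\mathbf v=(1,v_2)$ be the critical eigenvector in the rescaled variables. Let $t\mapsto-t+\beta t^3$ be the flip normal form, so that $\beta>0$ is the supercritical case. The standard formula [14] is

$$\beta=\Big\langle\mathbf v^\dagger,\ \tfrac16P'''(\mathbf v,\mathbf v,\mathbf v)+\tfrac12P''\big(\mathbf v,(1-P')^{-1}P''(\mathbf v,\mathbf v)\big)\Big\rangle,$$

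where $\mathbf v^\dagger$ is the left eigenvector with $\langle\mathbf v^\dagger,\mathbf v\rangle=1$. The adjugate of $P'+1$ equals $(1-J)\,\mathbf v\otimes\mathbf v^\dagger$. Hence $(1-J)\beta$ depends continuously on the 3-jet of $P$, up to and including $J=1$. It suffices to compute it for (9).

Regard $N$ as a parameter in (9). On a period-two orbit, the first equation forces $\xi$ to alternate between $t$ and $-t$. Subtracting the second equation at the two points gives

$$N=2\,\frac{\sinh pt}{pt}+2J\,\frac{\sinh qt}{qt}=2(1+J)+\frac{p^2+Jq^2}{3}\,t^2+O(t^4).$$

By (3), the critical multiplier satisfies $d\lambda/dN=-1/(1-J)$. The normal form therefore places the period-two orbit at

$$N-2(1+J)=(1-J)\beta t^2+o(t^2).$$

Comparing the two expressions, we find that for the true map

$$(1-J)\beta=\tfrac13(p^2+Jq^2)+o(1)>0,$$

uniformly in $0<J<1$. ∎

*Proof of Theorem 3(b).* Near $z_B$, both $J$ and $J'$ are negligible, and $\partial_z\ln N=(p+o(1))/\delta$. Hence $N$ crosses $2(1+J)$ once and transversally, and reaches $N_1$ within a further distance $O(\delta)$. Part (a) gives the criticality.

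At $J=0$, in the coordinates $u=1-p(Y-N\xi)$ and $\xi$, the map (9) becomes

$$\bar u=f(u):=u-N\ln u,\qquad \bar\xi=-\frac{\ln u}{p}\qquad(u>0).$$

For $N>e$, the function $f$ has two zeros $u_1<u_2$, and it tends to $+\infty$ at both ends of $(0,\infty)$. Choose $u_3>u_2$ with $f(u_3)>u_1$, and then $u_0<u_1$ with $f(u_0)>u_3$.

The interval $[u_0,u_1]$ strictly covers itself and $[u_2,u_3]$. The interval $[u_2,u_3]$ strictly covers $[u_0,u_1]$. Multiply both intervals by a $\xi$-interval that contains all the values $-(\ln u)/p$, $u_0\le u\le u_3$, in its interior. This gives two disjoint rectangles with the same three covering relations.

Covering relations persist under $C^0$-small perturbations, and every admissible itinerary is realized by an orbit [16]. So $P$ has a compact invariant set that factors onto the subshift with matrix $\begin{pmatrix}1&1\\1&0\end{pmatrix}$. Its entropy is $\ln\frac{1+\sqrt5}{2}$. ∎

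## VI. Conclusion

For canard cycles with three time scales, the type of stability loss is determined by $I$, $I_+$ and $M$. At a fold with negative feedback, the torus bifurcation survives up to $\mu_*=e^{-(A+o(1))/\delta}$, and its criticality is given by the sign of $K$. This answers, for the class (2), the two questions left open in [1]. It also shows the limits of the divergence test: zero mean divergence can accompany a saddle, and negative mean divergence can accompany a saddle-node.

The results are asymptotic as $\delta\to0$ and do not certify a particular value such as $\delta=0.08$. They concern three-dimensional systems, and heights bounded away from the Hopf point and from the maximal canard. The small tori near the Hopf point and the high-dimensional conductance-based models of [1] are not covered.

## Appendix: Proof of the Lemma

We use two standard planar results.

- **Fenichel's normal form** [17]. Near a compact attracting arc of the critical curve, and for any finite $k$, there are $C^k$ coordinates, regular in $\delta$ and in parameters, in which $\alpha'=\delta\omega(\alpha)$ and $\chi'=-\nu(\alpha,\chi)\chi$ with $\nu\ge\kappa$. At $\delta=0$ one may take $\alpha=w$.
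- **Passage through a jump point** [9]. Orbits that follow an attracting branch to a nondegenerate fold with $g\ne0$ leave it along the fast fiber through the fold, up to an error that tends to zero.

We treat the forward passage. The backward one is the same after time reversal.

**Step 1: the planar passage.** Let $\mu=0$ and $|y|\le2\delta^{3/4}$. Put $s=(F-w)/\delta$ and $s_0=g_0/F_0'$. The function $s_0$ is smooth near $0$, and $s_0(0)=1/2$.

Fix a small $\varrho>0$. By the two results above, the orbit follows $\Gamma(z)$ until $x=-\varrho$, and there $s=s_0+O(\delta+|y|)$. On $[-\varrho,0]$,

$$\delta\,\frac{ds}{dx}=F_x-\frac{g(x,F-\delta s,y)}{s}. \tag{10}$$

As long as $|s-s_0|\le1/8$, this gives

$$\delta\,\frac{d(s-s_0)}{dx}=\frac{F_0'}{s}(s-s_0)+O(\delta+|y|),\qquad \frac{F_0'}{s}\le-|x| .$$

Variation of constants yields $s-s_0=O\big((\delta+|y|)/\sqrt\delta\big)=O(\delta^{1/4})$. The bound $1/8$ is therefore never reached.

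The orbit thus meets $\Pi$ with $x'=\delta(1/2+o(1))$. For $y=0$ it does so at $w=-\delta/2+O(\delta^{3/2})$. The same holds for the backward passage, so $\Delta(z,0)=O(\delta^{3/2})$.

Near the origin $\delta\,dt=dx/s$, and near the jump point $w'\ge\kappa\delta$. Small neighborhoods of the two folds therefore take little slow time. Hence, for every continuous function $\varphi$,

$$\delta\int\varphi\,dt\ \longrightarrow\ \int\varphi\,d\tau, \tag{11}$$

where the right-hand side is taken over the slow arcs of the passage.

**Step 2: tameness.** Append $c'=\mu'=0$ to (2), and use the variables $(x,\ w/\sqrt\delta,\ y/\sqrt\delta,\ c,\ \mu/\delta)$. The Jacobian matrix is then $\operatorname{diag}(F_x,0,0,0,0)+O(\sqrt\delta)$. The passage lasts $O(1/\delta)$. So, in the original variables, the linearized flow between any two of its instants has norm at most

$$C\delta^{-1}\exp\Big(\int\max(F_x,0)\,dt+C\delta^{-1/2}\Big).$$

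By (11) this is $e^{o(1)/\delta}$, because $F_0'\le0$ on the attracting arcs. The same bound holds in a tube of radius $\delta^2$ around the passage, prolonged by unit time.

By variation of constants, the solution with $\mu>0$ stays within $\mu e^{o(1)/\delta}\ll\delta^2$ of the planar one, so it cannot leave the tube. Each higher variational equation has the same linear part, with a forcing that is polynomial in lower derivatives. By induction, all derivatives of the flow are bounded by $e^{o(1)/\delta}$.

Since $x'\ge\delta/4$ near the endpoint, the arrival time at $\Pi$ is tame. So are the endpoint and all integrals of smooth functions along the passage.

**Step 3: the form of the passage.** We have $\eta=y+\mu\int h\,dt$, so $\partial_y\eta-1$ is $\mu$ times a tame function. We can therefore solve for $y$, which defines tame functions $W_-$ and $H_-=\delta\int h\,dt$.

Both sections lie in planes $x=\text{const}$. Liouville's formula for the map $(z,y)\mapsto(w,\eta)$ gives

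$$\partial_zW_-\big|_\eta=\frac{1}{\partial_y\eta}\ \frac{x'|_\Sigma}{x'|_\Pi}\ \exp\int\operatorname{div}\,dt .$$

This expression has the sign $\sigma$. It equals $\sigma e^{-S_-/\delta}$ with the tame function

$$S_-=-\delta\int\operatorname{div}\,dt-\delta\ln\Big|\frac{x'|_\Sigma}{x'|_\Pi}\Big|+\delta\ln\partial_y\eta .$$

Each of $W_-,H_-,S_-$ differs from its value at $\mu=0$ by $\mu$ times a tame function. It is thus enough to prove (i) and (ii) at $\mu=0$. There $\operatorname{div}=F_x+\delta g_w$, and (11) gives the convergence in (i) without derivatives.

**Step 4: derivatives in $z$ and $c$.** In bounded time, the orbit from $\Sigma$ enters a Fenichel chart around the branch on which it lands. The entry point is bounded in $C^k$, and its first coordinate is $\alpha_0=z+O(\delta)$ in $C^k$.

Follow the orbit to a fixed level $\alpha_1$ downstream of all landing points. For smooth $\varphi$, this part of the passage contributes

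$$\int_{\alpha_0}^{\alpha_1}\frac{\varphi(\alpha,0)}{\omega(\alpha)}\,d\alpha+\delta\int\big[\varphi(\alpha,\chi)-\varphi(\alpha,0)\big]dt$$

to $\delta\int\varphi\,dt$. The $z$-derivatives of $\alpha(t)$ are bounded. The function $\chi(t)$ and its $z$-derivatives are $O(e^{-\kappa t/2})$. The final time has order $1/\delta$, and its $z$-derivatives are $O(1/\delta)$. Hence the second term is $O(\delta)$ in $C^k$, and the point at level $\alpha_1$ has negligible $z$-derivatives.

By Step 2, the rest of the passage depends tamely on that point. Its contribution, including $x'|_\Pi$, therefore has negligible $z$-derivatives. So (11) holds in $C^k(Z)$. Applying it to $\varphi=F_x+\delta g_w$ and to $\varphi=\partial_c^{\,i}h$ proves (i).

**Step 5: the derivative of the gap.** Differentiate (10) in $y$ and put $u=\partial_ys$. Step 1 and the normalization at the origin give

$$\delta\,\frac{du}{dx}=\big[4x+O(x^2+\delta^{1/4}|x|+\delta^{3/4})\big]u+2+O(|x|+\delta^{1/4}).$$

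The initial value $u(-\varrho)$ is tame by Step 2, so its contribution at $x=0$ is negligible. Variation of constants, the substitution $x=\sqrt\delta\,t$ and dominated convergence give

$$\sqrt\delta\,u(0)\to\int_{-\infty}^02e^{-2t^2}dt=\sqrt{\pi/2}.$$

Since $W_-=-\delta s(0)$, we obtain $\partial_\eta W_-\sim-\sqrt{\pi\delta/2}$. Integrating from $x=\varrho$ down to $0$ gives $\partial_\eta W_+\sim+\sqrt{\pi\delta/2}$ in the same way. Their difference is $-\sqrt{2\pi\delta}\,(1+o(1))$, which completes (ii). ∎
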